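\documentclass[11pt,twoside]{amsart}
\usepackage{amssymb}

\newtheorem{mainthm}{Theorem}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}

\def\P{\mathbb P_{\mathbb C}}
\newcommand{\C}{\mathbb C}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Ima}{\operatorname{Im}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Lip}{\operatorname{Lip}}

\begin{document}

\title{Wandering domains for Schottky subgroups of $PSL(n+1,\C)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For all $n\ge 2$ and $r\ge 2$ we find an open set of $r$-tuples in
$PSL(n+1,\C)$ which freely generate Zariski dense Anosov groups whose
equicontinuity region in $\P^n$ has infinitely many orbits of wandering
components. For large $r$ we arrange that this region has full measure and
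that \emph{every} one of its components wanders. Thus the finiteness theorem
of Ahlfors and the no wandering domains theorem of Sullivan have no counterpart
for complex Kleinian groups, not even for generic Schottky groups. Such groups
occur inside every lattice, and the Hausdorff dimension of the complement of
the region can be made arbitrarily close to the lower bound $2n-1$.
\end{abstract}

\maketitle

\section*{Introduction}

A guiding problem in the theory of discrete groups of projective
transformations is to find out which entries of Sullivan's dictionary survive
in higher dimension. This article deals with the entry from which the
dictionary grew: the absence of wandering domains.

Let $\Gamma\subset PSL(2,\C)$ be a finitely generated, non-elementary Kleinian
group with region of discontinuity $\Omega$. By the finiteness theorem of
Ahlfors \cite{Ah}, the components of $\Omega$ fall into finitely many orbits,
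and each of them has infinite stabilizer. For a Schottky group, $\Omega$ is
even connected. The parallel statement for rational maps is Sullivan's theorem
that no Fatou component wanders \cite{Su}. For iteration in two variables this
is false: wandering components were found by Astorg, Buff, Dujardin, Peters
and Raissy \cite{ABDPR}, and then by Berger and Biebler \cite{BB} for a locally
dense set of real H\'enon maps. For conformal groups of the $3$-sphere,
Kapovich and Potyagailo \cite{KP} showed that the quotient of the region of
discontinuity need not have finite type.

The study of discrete groups $\Gamma\subset PSL(n+1,\C)$ acting on $\P^n$ was
developed in \cite{SV,CNS}. Here the role of the Fatou set is played by the
equicontinuity region $Eq(\Gamma)$. We write $J(\Gamma)$ for its complement,
and we call a connected component of $Eq(\Gamma)$ \emph{wandering} if its
stabilizer is finite. Much is known about this region when $n=2$. For infinite
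groups with no fixed point and no invariant line, Barrera, Cano and Navarrete
\cite{BCN} proved that it coincides with Kulkarni's discontinuity region and is
the largest open set on which the action is properly discontinuous. Cano,
Parker and Seade \cite{CPS} showed that it has three components for lattices
of $SO^+(2,1)$. Recently Barrera, Cano, Navarrete and Seade
\cite[Theorem 4]{BCNS} constructed, for every $r\ge2$, an open set of Schottky
groups of rank $r$ for which all components are Stein and complete Kobayashi
hyperbolic, as part of a projective version of the dictionary.

These results leave open whether the theorems of Ahlfors and Sullivan belong
to that dictionary. Exceptions of a degenerate kind can be read off from
dimension one. A classical Kleinian group acts on
$\P^2=\operatorname{Sym}^2\P^1$, with equicontinuity region
$\operatorname{Sym}^2\Omega$ (compare \cite{CL}). Two components of $\Omega$
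whose stabilizers have finite intersection then give a wandering component.
However, these groups preserve a conic, they also have non-wandering
components, and the Schottky groups among them have connected equicontinuity
region. So the problem is to decide what happens for Zariski dense groups, and
above all for generic Schottky groups. We show that no form of either theorem
is left, even under the Anosov condition, which is the analogue of convex
cocompactness.

\begin{mainthm}\label{main1}
Let $n\ge2$ and $0<\varepsilon<1$. For every sufficiently large $r$ there is a
non-empty open set $\mathcal U\subset PSL(n+1,\C)^r$, each element of which
freely generates a Zariski dense Anosov group $\Gamma$ such that:
\begin{enumerate}
\item[a)] $J(\Gamma)$ has Hausdorff dimension at most $2n-1+\varepsilon$. In
particular, $Eq(\Gamma)$ is dense and has full measure.
\item[b)] Every component of $Eq(\Gamma)$ has trivial stabilizer, and is
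projectively equivalent to a bounded domain of $\C^n$.
\item[c)] The components of $Eq(\Gamma)$ form infinitely many $\Gamma$-orbits.
\end{enumerate}
Moreover, $\mathcal U$ meets $\Delta^r$ for every lattice
$\Delta\subset PSL(n+1,\C)$.
\end{mainthm}

The number $2n-1$ cannot be lowered. A closed set of smaller Hausdorff
dimension does not disconnect a manifold of real dimension $2n$
\cite[Chapters IV and VII]{HW}, so below this value $Eq(\Gamma)$ is connected.

In Section \ref{sec:schottky} we construct Schottky groups whose generators are
close to prescribed non-invertible matrices. Theorem \ref{main1} is proved in
Section \ref{sec:all}, by enclosing the attracting point of each generator in
a cell whose walls are made of hyperplanes of $J(\Gamma)$. Each cell needs
many generators, and each generator needs a cell of its own. Both demands can
be met when $n\ge 2$, because one hyperplane can then serve many cells.

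We do not know the least $r$ for which all components can wander. For the
existence of wandering components, we prove in Section \ref{sec:two} that two
generators are enough.

\begin{mainthm}\label{main2}
Let $n\ge2$, $r\ge2$ and $0<\varepsilon<1$. There is a non-empty open set
$\mathcal U\subset PSL(n+1,\C)^r$, meeting $\Delta^r$ for every lattice
$\Delta$, each element of which freely generates a Zariski dense Anosov group
$\Gamma$ such that $J(\Gamma)$ has Hausdorff dimension at most
$2n-1+\varepsilon$ and $Eq(\Gamma)$ has infinitely many orbits of wandering
components.
\end{mainthm}

A Zariski dense subgroup of $PSL(3,\C)$ has no fixed point and no invariant
line. Hence the theorem of \cite{BCN} quoted above shows that, in dimension
two, these conclusions are not an effect of the choice of region.

\begin{maincor}
For $n=2$, Theorems \ref{main1} and \ref{main2} hold for Kulkarni's
discontinuity region, which is the largest open set on which $\Gamma$ acts
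properly discontinuously.
\end{maincor}

\section{Preliminaries and Notation}

\subsection{Projective Geometry}
Throughout, $n\ge2$ and $G=PSL(n+1,\C)$, with its complex Zariski topology
whenever Zariski density is mentioned. We identify $\C^n$ with the chart
$z_0=1$ of $\P^n$, write $e_1,\dots,e_n$ for its standard basis, and give it
the maximum norm. A \emph{polydisc} is an open ball for this norm, in this or
in another affine chart. Distances in $\P^n$ are measured by
$d([x],[y])=\|x\wedge y\|/(\|x\|\,\|y\|)$, with Hermitian norms.

For $g\in G$, choose a lift and a singular value decomposition
$gv_j=\sigma_jv_j'$, where $(v_j)$ and $(v_j')$ are orthonormal bases and
$\sigma_1\ge\dots\ge\sigma_{n+1}>0$. We put
\[
\kappa(g)=\sigma_2/\sigma_1,\qquad u_g=[v_1'],\qquad H_g=[v_1^\perp].
\]
The following estimates are standard.

\begin{lemma}\label{singular}
\begin{enumerate}
\item $d(gz,u_g)\,d(z,H_g)\le\kappa(g)$ for all $g\in G$ and $z\in\P^n$.
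\item For every non-empty open set $X\subset\P^n$ there is $c>0$ such that, for
all $g\in G$, some $x\in X$ satisfies $d(x,H_g)\ge c$, and
$\diam(gX)\ge c\,\kappa(g)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a unit vector $z$ we have $\|gz\|\ge\sigma_1d(z,H_g)$, while the component
of $gz$ orthogonal to $v_1'$ has norm at most $\sigma_2$. This gives (1).

Choose a ball $X'$ with closure in $X$, and $0<t<1/2$ such that $[x+tv]\in X$
for all unit vectors $x,v$ with $[x]\in X'$. By compactness there is $c_1>0$
such that every hyperplane is at distance at least $c_1$ from some point of
$X'$. Let the unit vector $x$ represent such a point for $H_g$. Then
$\|gx\wedge g(x+tv_2)\|\ge tc_1\sigma_1\sigma_2$, and so
$\diam(gX)\ge tc_1\kappa(g)/2$.
\end{proof}

\subsection{Pseudo-Projective Maps and Anosov Groups}
A \emph{pseudo-projective map} is a non-zero matrix of size $n+1$, taken up to
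scalars. These maps form a compact space containing $G$. Such a map $T$ has a
projective kernel $\Ker T$ and a projective image $\Ima T$, and it is
holomorphic on $\P^n\setminus\Ker T$. If $T_k\to T$, then $T_k$ converges to
$T$ uniformly on compact subsets of $\P^n\setminus\Ker T$, and therefore so do
the derivatives.

The region $Eq(\Gamma)$ consists of the points having a neighborhood on which
$\Gamma$ is a normal family. A finitely generated group $\Gamma\subset G$ is
(projective) \emph{Anosov} if there are $C,c>0$ with
$\kappa(\gamma)\le Ce^{-c|\gamma|}$ for all $\gamma\in\Gamma$, where $|\gamma|$
is the word length. This is equivalent to the usual definition
\cite{KLP,BPS}, but we only use the inequality.

An Anosov group is discrete, and every pseudo-projective limit of distinct
elements has rank one. Its image is a point and its kernel is a hyperplane.
These limits form a compact set. Their images form a compact invariant set,
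which we denote by $L(\Gamma)$. The description of the equicontinuity region by
kernels of limits comes from \cite{CS,BCN}. We recall it in the form that we
need.

\begin{lemma}\label{kernels}
Let $\Gamma$ be Anosov. Then $J(\Gamma)$ is the union of the kernels of the
limits of distinct elements of $\Gamma$. If $C\subset Eq(\Gamma)$ is compact
and the $\gamma_k\in\Gamma$ are distinct, then $\diam(\gamma_kC)\to0$ and the
sets $\gamma_kC$ accumulate only on $L(\Gamma)$.
\end{lemma}

\begin{proof}
The union of the kernels is closed. On its complement, every sequence of
distinct elements has a subsequence converging locally uniformly to a constant
in $L(\Gamma)$. It remains to see that $\Gamma$ is not normal near a point
$x\in\Ker T$, where $T=\lim\gamma_k$. If it were, a subsequence would converge
uniformly to the constant $\Ima T$ on a ball $V$ around $x$. Let $H$ be a
hyperplane not containing $\Ima T$. Along this subsequence $\gamma_k^{-1}H$
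would eventually miss $V$. But $\gamma_k^{-1}H$ converges to $\Ker T$, which
contains $x$.
\end{proof}

\section{Pseudo-Projective Maps and Schottky Groups}\label{sec:schottky}

From now on we fix $0<\varepsilon<1$ and put $\delta=1+\varepsilon$.

\begin{definition}\label{config}
A \emph{Schottky configuration} consists, for $s=1,\dots,r$, of a
non-invertible pseudo-projective map $T_s$, a point $q_s\in\Ker T_s$, a
hyperplane $K_s\supset\Ima T_s$ and a polydisc $B_s\subset\C^n$, such that:
\begin{enumerate}
\item[(S1)] The sets $\overline{B_t}$, for all $t$, and the points $q_t$, for
$t\ne s$, avoid $\Ker T_s$ and are mapped by $T_s$ into $B_s$.
\item[(S2)] The points $q_t$, for all $t$, and the sets $\overline{B_t}$, for
$t\ne s$, avoid $K_s$.
\item[(S3)] $\sum_{s=1}^r\Lip(T_s|_{B_t})^\delta<1$ for every $t$.
\end{enumerate}
\end{definition}

Given a configuration, we choose polydiscs $B_t^-$ centered at $q_t$, in
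suitable charts, so small that (S1) and (S2) remain true with
$\overline{B_t^-}$ in place of $q_t$. The \emph{letters} are the symbols
$g_s^{\pm1}$, and we write $X_{g_s}=B_s$ and $X_{g_s^{-1}}=B_s^-$.

\begin{proposition}\label{schottky}
For every neighborhood $\mathcal N$ of $(T_1,\dots,T_r)$ there is a non-empty
open set $\mathcal U\subset G^r\cap\mathcal N$, meeting $\Delta^r$ for every
lattice $\Delta\subset G$, such that each $(g_1,\dots,g_r)\in\mathcal U$ freely
generates a Zariski dense Anosov group $\Gamma$ with the following properties:
\begin{enumerate}
\item $a(\overline{X_b})\subset X_a$ for all letters $a,b$ with $b\ne a^{-1}$.
\item If distinct reduced words beginning with the letter $a$ converge to $T$,
then $\Ima T\in X_a$. In particular, $L(\Gamma)\subset\bigcup_aX_a$.
\item $J(\Gamma)$ has Hausdorff dimension at most $2n-1+\varepsilon$.
\end{enumerate}
\end{proposition}

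\begin{proof}
Let $S_s$ be the map of rank one with image $q_s$ and kernel $K_s$. Let
$\mathcal V_s$ be the open set of those $g\in G$ for which $(g,g^{-1})$ lies in
a small open neighborhood of $(T_s,S_s)$. We take these neighborhoods so small
that $\prod_s\mathcal V_s\subset\mathcal N$. We first study an arbitrary tuple
with $g_s\in\mathcal V_s$, and then show that there are enough such tuples.

\emph{Step 1: contraction.} By (S1) and (S2), property (1) holds when the
neighborhoods are small. For $b\ne a^{-1}$, let $\ell(a,b)$ be the Lipschitz
constant of $a\colon X_b\to X_a$ in the chosen charts, and put
$\ell(a,a^{-1})=0$. As the neighborhoods shrink, the matrix
$(\ell(a,b)^\delta)$ converges. In the limit, the rows indexed by the
$g_s^{-1}$ vanish, because $S_s$ is constant. The block indexed by
$g_1,\dots,g_r$ has column sums less than $1$, by (S3). We may therefore assume
that $(\ell(a,b)^\delta)$ has spectral radius less than $1$.

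If $a_1\cdots a_kb$ is reduced, then
\[
\diam(a_1\cdots a_kX_b)\le C\,\ell(a_1,a_2)\cdots\ell(a_{k-1},a_k)\,\ell(a_k,b).
\]
These diameters thus tend to zero uniformly as $k\to\infty$. By Lemma
\ref{singular}(2), there are $C'>0$ and $\theta<1$ such that
\begin{equation}\label{sum}
\sum_{|w|=k}\kappa(w)^\delta\le C'\theta^k ,
\end{equation}
where $w$ runs over the reduced words of length $k$. The identity has
$\kappa=1$, so only finitely many reduced words represent it. Since a free
group has no torsion, the $g_s$ generate freely. By \eqref{sum}, $\Gamma$ is
Anosov.

Let $X_a'$ be the compact subset $\bigcup_{b\ne a^{-1}}a(\overline{X_b})$ of
$X_a$. A reduced word which begins with $a$ and ends with $b$ maps $X_b$ into
$X_a'$. In (2) we may assume that all the words end with the same letter $b$.
Evaluating them at a point of $X_b\setminus\Ker T$ gives $\Ima T\in X_a'$.

\emph{Step 2: dimension.} Let $z\in J(\Gamma)$ and $k\ge1$. There is a reduced
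word $w$ of length $k$, with first letter $a$, such that $wz\notin X_a$.
Otherwise the same inclusions would hold on a neighborhood $V$ of $z$. Then
$\diam(\gamma V)\to0$ as $|\gamma|\to\infty$, and $\Gamma$ would be normal on
$V$.

Let $\rho>0$ be a lower bound for the distances from $X_a'$ to the complement
of $X_a$. By Lemma \ref{singular}, the point $u_w$ is within $O(\kappa(w))$ of
$X_a'$. For large $k$ it follows that $d(wz,u_w)\ge\rho/2$, and hence
$d(z,H_w)\le2\kappa(w)/\rho$. This neighborhood of $H_w$ is covered by
$O(\kappa(w)^{2-2n})$ balls of radius $\kappa(w)$. By \eqref{sum}, the
Hausdorff measure of $J(\Gamma)$ in dimension $2n-2+\delta$ is zero. This
proves (3).

\emph{Step 3: existence.} Fix $s$, and let $m\le n$ be the rank of $T_s$.
Choose a basis $v_1,\dots,v_{n+1}$ of $\C^{n+1}$ such that
$v_{m+1},\dots,v_{n+1}$ span $\Ker T_s$ and $[v_{n+1}]=q_s$. Choose a second
basis $(v_j')$ such that $v_j'=T_sv_j$ for $j\le m$ and $v_1',\dots,v_n'$ span
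$K_s$. Define $h$ by $hv_j=v_j'$, and in the basis $(v_j)$ put
\[
A_\tau=\operatorname{diag}(\underbrace{1,\dots,1}_{m},
\underbrace{\tau,\dots,\tau}_{n-m},\tau^2),\qquad \tau>0.
\]
As $\tau\to0$ we have $hA_\tau\to T_s$ and $(hA_\tau)^{-1}\to S_s$. So there
are non-empty open sets $O,O'\subset G$ with $OA_\tau O'\subset\mathcal V_s$
for all small $\tau$.

Let $\Delta$ be a lattice, and let $P$ be a non-zero homogeneous polynomial in
the matrix entries. Expand $P(xA_\tau y)$ in powers of $\tau$, and consider the
lowest coefficient which is not identically zero in $(x,y)$. After shrinking
$O$ and $O'$, this coefficient is bounded away from zero on bounded lifts of
$O\times O'$. Then $P$ has no zero on $OA_\tau O'$ for small $\tau$. By the
Howe--Moore theorem \cite{HM}, the action of $G$ on $G/\Delta$ is mixing. Hence
$A_\tau O'\Delta$ meets $O^{-1}\Delta$ for small $\tau$, which means that
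$OA_\tau O'$ meets $\Delta$. We conclude that $\Delta\cap\mathcal V_s$ is
Zariski dense in $G$.

Let $Z\subset G^r$ be the set of tuples acting irreducibly on the Lie algebra
of $G$. It is Zariski open. It is non-empty because $PSU(n+1)$ has a dense
subgroup with two generators, and we always have $r\ge 2$. An infinite group
generated by a tuple in $Z$ is Zariski dense, since the Lie algebra of its
Zariski closure is a non-zero invariant subspace. The set
$\mathcal U=Z\cap\prod_s\mathcal V_s$ has all the required properties.
\end{proof}

Our walls will come from the next lemma. It follows a familiar pattern, in
which a crossing condition reproduces itself under the dynamics. Compare the
blenders of Bonatti and D\'iaz \cite{BD} and the traps of Calegari, Koch and
Walker \cite{CKW}.

\begin{lemma}\label{trap}
Let $g_1,\dots,g_r$ freely generate an Anosov group $\Gamma$. Let $\mathcal C$
be a family of paths in $\P^n$ whose diameters have a positive lower bound.
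Suppose that for every $C\in\mathcal C$ there is a non-empty positive word $w$
in the $g_s$ with $wC\in\mathcal C$. Then every path in $\mathcal C$ meets
$J(\Gamma)$.
\end{lemma}

\begin{proof}
Given $C\in\mathcal C$, induction produces positive words $w_k$ of increasing
length with $w_kC\in\mathcal C$. They are distinct elements of $\Gamma$, and
$\diam(w_kC)$ does not tend to zero. By Lemma \ref{kernels}, $C$ is not
contained in $Eq(\Gamma)$.
\end{proof}

\section{Every component of $Eq(\Gamma)$ can wander}\label{sec:all}

Choose $0<\lambda<1/10$ so small that, with $N=\lceil4\pi/\lambda\rceil$,
\begin{equation}\label{lambda}
8nN(8\lambda)^\delta<1 .
\end{equation}
This is possible because $\delta>1$. Let $r\ge2n^2N^2$ and put
$m=\lfloor r/(nN)\rfloor$. Then $m\ge2nN$, and so
\begin{equation}\label{count}
nNm\le r\le2nNm\le m^2\le m^n .
\end{equation}

For $i=1,\dots,n$, consider the arithmetic progression
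\[
A_i=\{4n\,m^{i-1}k: k=0,\dots,m-1\}.
\]
By \eqref{count} we can choose distinct points $p_1,\dots,p_r$ in the grid
$A_1\times\dots\times A_n$. Let $B_s\subset Q_s$ be the polydiscs with center
$p_s$ and radii $1/4$ and $1$. The cells $Q_s$ have disjoint closures. The
linear form $\psi(z)=z_1+\dots+z_n$ satisfies
\begin{equation}\label{psi}
|\psi(p_s)-\psi(p_t)|\ge4n\qquad(s\ne t).
\end{equation}

There are $nNm$ affine functions of the form
\[
z_i-\alpha-e^{2\pi\sqrt{-1}\,l/N},\qquad
1\le i\le n,\quad\alpha\in A_i,\quad0\le l<N .
\]
By \eqref{count} we can list them as $f_1^0,\dots,f_r^0$, each of them
appearing once or twice. Perturb them to affine functions $f_s$ such that
$\Lip(f_s)\le2$, such that $|f_s-f_s^0|\le\lambda/4$ on all the
$\overline{Q_t}$, and such that the linear parts of $f_1,\dots,f_r,\psi$ are
pairwise non-proportional. We define
\[
T_s(z)=p_s+\frac{\lambda}{f_s(z)}\,(e_1-e_2).
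\]
This is a pseudo-projective map of rank two. Its kernel consists of the points
at infinity of the hyperplane $f_s=0$, and it sends all other points at
infinity to $p_s$. Its image lies in the closure $K_s$ of the hyperplane
$\psi=\psi(p_s)$. By the condition on the linear parts, there is a point
$q_s\in\Ker T_s$ which lies in no $K_t$, and in no $\Ker T_t$ with $t\ne s$.

\begin{lemma}\label{config1}
The data $(T_s,q_s,K_s,B_s)$ form a Schottky configuration.
\end{lemma}

\begin{proof}
Fix $t$. Suppose that $f_s^0$ involves the coordinate $z_i$ and the center
$\alpha$, and that $\alpha$ is $j\ge 0$ steps away from the $i$-th coordinate
of $p_t$ in the progression $A_i$. On $\overline{B_t}$ we have
$|f_s^0|\ge3/4$ if $j=0$, and $|f_s^0|\ge8j-5/4$ if $j\ge1$. In both cases
$|f_s|\ge(1+j)/2$ there. Consequently $|T_s-p_s|\le2\lambda<1/4$ on
$\overline{B_t}$, and
\[
\Lip(T_s|_{B_t})\le\frac{8\lambda}{(1+j)^2}.
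\]
Since $T_s(q_t)=p_s$ for $t\ne s$, we obtain (S1). Condition (S2) follows from
\eqref{psi} and the choice of the $q_t$. Each value of $j$ occurs for at most
$4nN$ indices $s$, and $\sum_{j\ge0}(1+j)^{-2\delta}<2$. So (S3) follows from
\eqref{lambda}.
\end{proof}

The points $q_t$ are at infinity, so we may take the $B_t^-$ disjoint from all
the cells. Consider the compact sets
\[
E_s=\{y\in\partial Q_1\cup\dots\cup\partial Q_r:|f_s(y)|\le\lambda/2\}.
\]
They cover the boundaries of all the cells. Indeed, a point of $\partial Q_t$
has a coordinate $y_i$ on a unit circle centered in $A_i$, and the $N$-th roots
of unity are $\lambda/4$-dense in the unit circle. Also, $E_s$ avoids
$\Ker T_s$, and each point of $T_s(E_s)$ is either at infinity or at distance
at least $2$ from $p_s$. Hence there is a neighborhood $\mathcal N$ of
$(T_1,\dots,T_r)$ in which
\begin{equation}\label{exit}
g_s(E_s)\cap\overline{Q_s}=\varnothing\qquad(s=1,\dots,r).
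\end{equation}

Let $\mathcal U$ be the set given by Proposition \ref{schottky} for this
$\mathcal N$. In the rest of the section, $\Gamma$ is generated by a tuple in
$\mathcal U$, and $\Omega=Eq(\Gamma)$.

\begin{lemma}\label{cells}
Every component of $\Omega$ which meets $B_t$ is contained in $Q_t$.
\end{lemma}

\begin{proof}
Let $\mathcal C$ be the family of paths which, for some $t$, meet both $B_t$
and the complement of $Q_t$. Such a path $C$ meets $\partial Q_t$, so it meets
some $E_s$. By \eqref{exit}, the path $g_sC$ meets the complement of $Q_s$. It
also meets $B_s$, because $g_sB_t\subset B_s$. Thus $g_sC\in\mathcal C$, and
Lemma \ref{trap} applies.
\end{proof}

We now attach to each component a finite subset of $\Gamma$, by the standard
device of orienting the edges of a tree. Let $Y_{g_s}$ be the union of the
components of $\Omega$ which meet $B_s$, and put
$Y_{g_s^{-1}}=g_s^{-1}(\Omega\setminus Y_{g_s})$. For every letter $a$, the set
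$Y_a$ is a union of components, and
\begin{equation}\label{halves}
a\,Y_{a^{-1}}=\Omega\setminus Y_a,\qquad
Y_a\cap X_b=\varnothing\quad\text{for }b\ne a .
\end{equation}
The first relation follows from the definition. For $a=g_s$, the second holds
because $Y_a\subset Q_s$ by Lemma \ref{cells}. For $a=g_s^{-1}$, it holds
because $g_s(X_b\cap\Omega)\subset B_s\cap\Omega\subset Y_{g_s}$.

Let $U$ be a component of $\Omega$. We orient the edge $\{\gamma,\gamma a\}$ of
the Cayley tree of $\Gamma$ from $\gamma$ to $\gamma a$ when
$U\subset\gamma Y_a$. By the first relation in \eqref{halves}, each edge
receives exactly one orientation. Let $\Sigma(U)\subset\Gamma$ be the set of
\emph{sinks}, that is, of vertices with no outgoing edge. By construction,
\begin{equation}\label{equiv}
\Sigma(\gamma U)=\gamma\,\Sigma(U)\qquad(\gamma\in\Gamma).
\end{equation}

\begin{lemma}\label{sinks}
There is no infinite directed path, and $\Sigma(U)$ is finite and non-empty.
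\end{lemma}

\begin{proof}
We claim that only finitely many edges point away from the vertex $1$. If not,
there are a letter $a$ and distinct $\gamma_k\ne1$, not ending with $a^{-1}$,
such that $U\subset\gamma_kY_a$. Passing to a subsequence, the words
$\gamma_k^{-1}$ begin with the same letter $b\ne a$ and converge to a map $T$
of rank one. By Proposition \ref{schottky}(2), $\Ima T\in X_b$. A point
$z\in U$ does not lie in $\Ker T$, so $\gamma_k^{-1}z\in X_b$ for large $k$.
But $\gamma_k^{-1}z\in Y_a$, which contradicts \eqref{halves}.

A directed path in a tree cannot backtrack. An infinite one would eventually
move away from $1$, against the claim. Therefore, following arrows from any
vertex, we arrive at a sink. Finally, every sink other than $1$ is the endpoint
of an edge pointing away from $1$, so there are finitely many sinks.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
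Proposition \ref{schottky} gives everything except b) and c).

b) By \eqref{equiv}, the stabilizer of a component $U$ acts freely on the
finite non-empty set $\Sigma(U)$. It is therefore finite, and hence trivial,
since $\Gamma$ is free. If $z\in U$, then $g_1^kz\in B_1$ for large $k$, by
Proposition \ref{schottky}(2). Lemma \ref{cells} then gives
$g_1^kU\subset Q_1$.

c) By \eqref{equiv}, the diameter of $\Sigma(U)$ in the tree depends only on
the orbit of $U$. We show that it is unbounded. Fix $k\ge1$. Each of the open
sets
\[
g_s^{-k}\bigl(\P^n\setminus\overline{Q_s}\bigr),\qquad s=1,2,
\]
contains a hyperplane. As $n\ge2$, they intersect. Since $\Omega$ is dense,
their intersection meets a component $U$. For $s=1,2$ we then have
\[
U\subset g_s^{-k}(\Omega\setminus Y_{g_s})=g_s^{-(k-1)}Y_{g_s^{-1}},
\]
so there is an arrow from $g_s^{-(k-1)}$ to $g_s^{-k}$. Following arrows from
there, we reach a sink whose reduced word begins with $g_s^{-k}$. The two sinks
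obtained in this way are at distance at least $2k$.
\end{proof}

\section{Two generators are enough}\label{sec:two}

We first show that a wall near a single line already produces wandering
components.

\begin{proposition}\label{criterion}
Let $\Gamma\subset G$ be a Zariski dense Anosov group such that $Eq(\Gamma)$ is
dense. Let $h\in\Gamma$ have eigenvalues
$|\mu_0|>|\mu_1|>|\mu_2|\ge\dots\ge|\mu_n|$. Let $h_0,h_1\in\P^n$ be the fixed
points corresponding to $\mu_0,\mu_1$, and let $l$ be the line through them.
Suppose that:
\begin{enumerate}
\item $h_1\notin L(\Gamma)$;
\item there are open sets $O\supset l$, $V^+\ni h_0$ and $V^-$, with
$V^-\cap l\ne\varnothing$, such that no path in $O\cap Eq(\Gamma)$ meets both
$V^+$ and $V^-$.
\end{enumerate}
Then $Eq(\Gamma)$ has infinitely many orbits of wandering components.
\end{proposition}

\begin{proof}
Take linear coordinates $(x_0,x_1,x')$ in which $h$ is block diagonal, with
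first entries $\mu_0$ and $\mu_1$. Put $\mu=\mu_0/\mu_1$ and
$\iota(u)=[u:1:0]\in l$, with $\iota(\infty)=h_0$.

Choose $\gamma_1,\dots,\gamma_n\in\Gamma$ such that the linear forms
$x_0\circ\gamma_i$ are independent, and such that no $x_1\circ\gamma_i$
vanishes at their common zero $p\in\P^n$. This is possible because these
conditions define a non-empty Zariski open subset of $G^n$. The functions
\[
\omega_i=\frac{x_0\circ\gamma_i}{x_1\circ\gamma_i},\qquad i=1,\dots,n,
\]
are holomorphic coordinates centered at $p$. Let $W$ be a small compact
neighborhood of $p$ of the form $\max_i|\omega_i|\le\rho$. Since
$h^k\gamma_1p\to h_1$ and $L(\Gamma)$ is closed and invariant, (1) implies that
$p\notin L(\Gamma)$. So we may assume that $W\cap L(\Gamma)=\varnothing$.

For $z\in W$ we have $h^k\gamma_iz=[\mu^k\omega_i(z):1:o(1)]$. Therefore
\[
d\bigl(h^k\gamma_iz,\ \iota(\mu^k\omega_i(z))\bigr)\longrightarrow0
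\qquad\text{uniformly on }W .
\]
Choose a closed disc $E\subset\C$ with $\iota(E)\subset V^-$. Then choose $R$
such that $E\subset\{|u|<R\}$ and $\iota(u)\in V^+$ for $R\le|u|\le\infty$. For
large $k$ and every $i$, the map $h^k\gamma_i$ sends $W$ into $O$. It sends the
points with $\mu^k\omega_i\in E$ into $V^-$, and those with
$|\mu^k\omega_i|\ge R$ into $V^+$.

Let $W_k=\{z\in W:\max_i|\omega_i(z)|<R|\mu|^{-k}\}$. For large $k$, density
provides a point $z_k\in W_k\cap Eq(\Gamma)$ with $\mu^k\omega_i(z_k)\in E$ for
all $i$. The component $U_k$ containing $z_k$ lies in $W_k$. Otherwise there
would be a path in $\overline{W_k}\cap Eq(\Gamma)$ from $z_k$ to a point where
$|\mu^k\omega_i|=R$ for some $i$, and its image under $h^k\gamma_i$ would
contradict (2).

The diameters of the $U_k$ tend to zero, so $W$ contains infinitely many
components. By Lemma \ref{kernels}, only finitely many elements of $\Gamma$
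send a given point of $Eq(\Gamma)$ into $W$. Hence each of these components has
finite stabilizer, and each orbit contains only finitely many of them.
\end{proof}

In Section \ref{sec:all}, a wall was built from many generators. Here the
powers of one generator take their place. They trace a spiral rather than a
circle, and the gap in the spiral is closed by a neighboring copy.

Let $\eta=10^{-3}$. For small $\lambda>0$ put
\[
\zeta=e^{-(\eta+i)\lambda/10},\qquad N=\lceil20\pi/\lambda\rceil,\qquad
M_j(u)=\frac{\lambda}{\zeta^ju-1}\quad(j\ge1),
\]
where now $i=\sqrt{-1}$. In the Riemann sphere consider the sets
\[
D_0=\{|u|<1/4\},\qquad D_j=\{|\zeta^ju-1|<\lambda/5\},\qquad
D=D_1\cup\dots\cup D_N,
\]
and the arc $\sigma=\{e^{(\eta+i)t}:0\le t\le2\pi\}$.

\begin{lemma}\label{spiral}
If $\lambda$ is small enough, then:
\begin{enumerate}
\item $\overline{D_0}\cap\overline D=\varnothing$, $\sigma\subset D$, and
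$M_j(\overline{D_0})\subset D_0$ for all $j\ge1$.
\item Every path in the sphere which meets both $D_0$ and $D$ meets
$M_j^{-1}(\sigma)$ for some $1\le j\le N+5$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) As $|\zeta|<1$, we have $|u|\ge1-\lambda/5$ on $\overline D$, and
$|M_j|\le4\lambda/3$ on $\overline{D_0}$. Given $0\le t\le2\pi$, choose
$1\le j\le N$ with $|t-j\lambda/10|\le\lambda/10$. Then
\[
|\zeta^je^{(\eta+i)t}-1|\le e^{|\eta+i|\lambda/10}-1<\lambda/5 .
\]

(2) Suppose that the path meets $D_j$, with $1\le j\le N$. We use the two
affine coordinates $x=1/M_j(u)$ and $y=1/M_{j+5}(u)$. They are related by
$y=\zeta^5x+(\zeta^5-1)/\lambda$. As $\lambda\to0$, the last term tends to
$-(\eta+i)/2$. So, for small $\lambda$,
\begin{equation}\label{shift}
|y-x+i/2|<1/100\qquad\text{whenever }|x|\le1 .
\end{equation}

Let $A\subset\C$ be the Jordan domain bounded by the arc
$1/\sigma=\{e^{-(\eta+i)t}:0\le t\le2\pi\}$ and the real segment
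$I=[e^{-2\pi\eta},1]\subset[0.99,1]$. It contains the disc of radius $0.99$
about $0$ and is contained in the unit disc. Let $F$ be the set of points where
both $x\in A$ and $y\in A$. By \eqref{shift}, $F$ contains $D_j=\{|x|<1/5\}$.
It misses $D_0$, because $|u|\ge1-\lambda$ on $F$. So the path meets
$\partial F$.

At a point of $\partial F$ we have $|x|\le1$ and $|y|\le1$, and one of $x,y$
lies on $\partial A$. If one of them lay on $I$, then by \eqref{shift} the
other would have modulus at least
\[
\sqrt{0.99^2+0.5^2}-0.01>1 .
\]
Hence $x$ or $y$ lies on $1/\sigma$. In other words, the point belongs to
$M_j^{-1}(\sigma)$ or to $M_{j+5}^{-1}(\sigma)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
\emph{Step 1: the configuration.} For $s=1,\dots,r$ let $p_s=4(s-1)e_2$, let
$B_s$ be the polydisc of radius $1/4$ centered at $p_s$, and let $K_s$ be the
closure of the hyperplane $z_2=4(s-1)$. Let $q_1$ be the point at infinity of
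the $z_2$-axis, and let $q_s=-p_s$ for $s\ge2$. With $\varphi(z)=1+z_2/4$,
define
\[
T_1(z)=\zeta z_1e_1,\qquad
T_2(z)=p_2+\frac{\lambda\,\varphi(z)}{z_1-\varphi(z)}\,e_1 .
\]
These maps have rank two. In homogeneous coordinates,
\[
\Ker T_1=\{z_1=z_0=0\},\qquad\Ker T_2=\{z_1=z_0+z_2/4=0\}.
\]
For $s\ge3$, let $T_s$ be the map of rank one whose image is $p_s$ and whose
kernel is the closure of the hyperplane $z_2=-4(s-1)$.

We have $q_s\in\Ker T_s$ and $\Ima T_s\subset K_s$ for all $s$. Condition (S2)
is immediate, and so is (S1) for $s\ge3$. For $s=1$, (S1) holds because
$|\zeta|<1$ and $T_1(q_t)=0$ for $t\ne1$. For $s=2$, note that
$T_2(q_t)=p_2-\lambda e_1$ for $t\ne2$. On every $\overline{B_t}$ we have
$|\varphi|\ge15/16$ and $|z_1/\varphi|\le4/15$. Hence $|T_2-p_2|\le2\lambda$
there, and $\Lip(T_2|_{B_t})\le C\lambda$ for an absolute constant $C$. The sum
in (S3) is at most
\[
e^{-\eta\lambda/10}+(C\lambda)^\delta ,
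\]
which is less than $1$ for small $\lambda$, since $\delta>1$. We fix
$\lambda<1/10$ so small that this inequality and Lemma \ref{spiral} hold. We
then have a Schottky configuration, and we fix the polydiscs $B_t^-$.

\emph{Step 2: the neighborhood $\mathcal N$.} Let $l_0=\Ima T_2$, the line
through $p_2$ parallel to $e_1$. It avoids $\Ker T_1$. Choose an open
neighborhood $O$ of $l_0$ whose closure also avoids $\Ker T_1$. Let
$\pi=z_1/z_0$, a holomorphic map from $\P^n\setminus\Ker T_1$ to the sphere.
For $j\ge1$, the product $T_2T_1^j$ has kernel $\Ker T_1$ and image $l_0$, and
\[
\pi\circ T_2T_1^j=M_j\circ\pi .
\]
Write $w_j=g_2g_1^j$. If $(g_1,g_2)$ is close to $(T_1,T_2)$, then $w_j$ is
uniformly close to $T_2T_1^j$ on $\overline O$ for $1\le j\le N+5$. By Lemma
\ref{spiral}(1), we can choose $\mathcal N$ so that, for these $j$ and all
$z\in\overline O$,
\begin{equation}\label{robust}
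w_jz\in O,\qquad
\pi(z)\in\overline{D_0}\Rightarrow\pi(w_jz)\in D_0,\qquad
\pi(z)\in M_j^{-1}(\sigma)\Rightarrow\pi(w_jz)\in D .
\end{equation}
Put $V^+=O\cap\pi^{-1}(D_0)$ and $V^-=O\cap\pi^{-1}(D)$.

The map $T_2T_1$ acts on $l_0$ as $M_1$, and its kernel is complementary to
$l_0$. Since $M_1(\overline{D_0})\subset D_0$, the transformation $M_1$ is
loxodromic, with its attracting fixed point in $D_0$ and its repelling fixed
point outside $\overline{D_0}$. Thus $T_2T_1$ has two non-zero eigenvalues of
different moduli, and its other eigenvalues vanish. The fixed point of the
larger eigenvalue lies in $V^+$. The other fixed point on $l_0$ lies outside
$\overline{B_2}$. It also lies outside all the remaining sets $\overline{X_a}$,
because $l_0\subset K_2$.

Simple eigenvalues and their eigenvectors vary continuously. Shrinking
$\mathcal N$, we may therefore assume that $h=w_1$ has eigenvalues as in
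Proposition \ref{criterion} and that, in the notation used there,
\begin{equation}\label{fixed}
l\subset O,\qquad h_0\in V^+,\qquad h_1\notin\bigcup_a\overline{X_a}.
\end{equation}
The line $l$ avoids $\Ker T_1$, so $\pi$ maps it onto the sphere. In
particular, $l$ meets $V^-$.

\emph{Step 3: conclusion.} Let $\mathcal U\subset\mathcal N$ be given by
Proposition \ref{schottky}, and let $\Gamma$ be generated by a tuple in
$\mathcal U$. Only the assertion about wandering components remains to be
proved, and it suffices to check the two conditions of Proposition
\ref{criterion}. Condition (1) follows from \eqref{fixed} and Proposition
\ref{schottky}(2).

Let $\mathcal C$ be the family of paths in $O$ which meet both $V^+$ and $V^-$.
These two sets have disjoint closures, so the diameters of the paths are
bounded below. If $C\in\mathcal C$, then by Lemma \ref{spiral}(2) the path
$\pi(C)$ meets $M_j^{-1}(\sigma)$ for some $1\le j\le N+5$. By \eqref{robust},
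$w_jC\in\mathcal C$. Lemma \ref{trap} shows that every path in $\mathcal C$
meets $J(\Gamma)$, which is condition (2).
\end{proof}

\end{document}
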